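\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[scale=0.75,hcentering]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tens}[1]{\boldsymbol{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\eqdef}{\mathrel{\triangleq}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sym}{\operatorname{sym}}
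\newcommand{\Span}{\operatorname{span}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\crk}{\operatorname{cr}}
\newcommand{\csk}{\operatorname{cs}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[The Comon Gap for Cactus Rank Can Grow Linearly]
{The Comon Gap for Cactus Rank Can Grow Linearly with the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symmetric tensor, cactus rank, smoothable rank, Comon's conjecture,
direct sum, symmetric adjoin}

\begin{document}
\begin{abstract}
A symmetric tensor has one cactus rank with respect to the Segre variety and
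another with respect to the Veronese variety. We show that the two can differ
in every order $d\ge3$. For each $0<\varepsilon<1$ we construct a rational
symmetric tensor and an integer $m$ such that the direct sum of $k$ copies has
cactus rank at most $(2m+1)k$ and symmetric cactus rank at least
$(2m+2-\varepsilon)k$, for all $k$. The same bounds hold for smoothable rank.
Hence Comon's conjecture fails for both of these ranks, with a gap proportional
to the dimension. For the cactus rank of cubics this order of growth is optimal.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Let $\cU$ be a complex vector space and let $\tens T\in\Sym^d(\cU)$. The
\emph{cactus rank} $\crk(\tens T)$ is the least length of a finite subscheme of
the Segre variety $\PP(\cU)^d$ whose linear span contains $\tens T$. The
\emph{symmetric cactus rank} $\csk(\tens T)$ is defined in the same way from
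the $d$th Veronese variety of $\PP(\cU)$ \cite{IK99,RS11,BB14}. Admitting only
smoothable schemes gives the two \emph{smoothable ranks}, and admitting only
reduced schemes gives CP rank and symmetric rank. Since the Veronese variety is
the diagonal of the Segre variety, the \emph{cactus Comon gap} satisfies
\[
\Delta^{\mathrm c}(\tens T)\eqdef\csk(\tens T)-\crk(\tens T)\ge0 .
\]
Cactus rank is central to the study of lower bounds, because flattenings and
their vector bundle generalizations all bound it from below \cite{Gal17}.

Comon's conjecture \cite{CGLM08} asserts that CP rank and symmetric rank agree.
Buczy\'nski, Ginensky, and Landsberg extended the question to border rank and
to partially symmetric tensors \cite{BGL13}. Gesmundo, Oneto, and Ventura
compared the partially symmetric ranks of a form, as well as their cactus
analogues, and proved equalities for several families \cite{GOV19}. Ma\'ndziuk
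and Ventura proved that a concise symmetric tensor of minimal smoothable rank
also has minimal symmetric smoothable rank \cite{MV26}.

For CP rank the conjecture is false. Shitov introduced the method of symmetric
adjoins in \cite{Shi18}; see \cite{Dra24} for the erratum and \cite{Shi24} for
his later counterexamples. Lovitz used the method to find a cubic in $27$
variables with ranks $55$ and $56$ \cite{Lov26}, and Li proved that two and
three copies of this cubic have gaps two and three \cite{Li26}. These lower
bounds rest on the substitution method, which removes the points of a reduced
scheme one at a time. They do not apply to nonreduced schemes, which are much
shorter here: an adjoined slice of a cubic costs three points, but only one
double point. As far as we know, the following question has remained open, for
cactus rank and for smoothable rank alike:
\begin{equation}\label{eq:question}
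\textit{Does every symmetric tensor satisfy }\Delta^{\mathrm c}(\tens T)=0\textit{?}
\end{equation}

We answer it negatively in every order $d\ge3$. We follow the plan of
\cite{Li26}: take a direct sum of symmetric adjoins, fix one minimal symmetric
decomposition, remove the part that pays for the adjoined slices, and test the
residual against selectors in each copy. The saving on the nonsymmetric side
comes from congruences between powers of linear forms, as in \cite{Lov26}. The
main new step is a replacement for substitution that applies to arbitrary
finite schemes. Its loss is linear in the number of copies, so all direct sums
are treated at once.

\begin{theorem}[A linear gap in every order]\label{thm:main}
Let $d\ge3$ and $0<\varepsilon<1$. There are a concise symmetric tensor
$\tens T_0$ of order $d$ with rational entries and a positive integer $m$ such
that, for every $k\ge1$, the direct sum $\tens V_k\eqdef\tens T_0^{\oplus k}$
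satisfies
\begin{equation}\label{eq:main}
2mk\le\crk(\tens V_k)\le(2m+1)k,\qquad
(2m+2-\varepsilon)k\le\csk(\tens V_k)\le(2m+2)k .
\end{equation}
In particular $\Delta^{\mathrm c}(\tens V_k)\ge(1-\varepsilon)k$. The same
inequalities hold for the smoothable rank and the symmetric smoothable rank.
\end{theorem}

The quotient $\csk(\tens V_k)/\crk(\tens V_k)$ is therefore bounded away from
one. For cubics, the theorem determines the order of the largest gap.

\begin{corollary}[The largest cubic gap]\label{cor:cubic}
There is a constant $\gamma>0$ such that, for all sufficiently large $n$,
\[
\gamma n\le\max\{\Delta^{\mathrm c}(\tens T):\tens T\in\Sym^3(\CC^n)\}\le2n .
\]
\end{corollary}

Section~\ref{sec:construction} constructs $\tens T_0$.
Section~\ref{sec:sums} proves the upper bounds and the sparsity properties of
$\tens V_k$. Section~\ref{sec:residual} shows that a minimal symmetric scheme
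consists of double points in controlled positions and a short residual scheme.
Section~\ref{sec:completion} bounds the length of the residual scheme from
below.

\section{The single-copy construction}\label{sec:construction}
\subsection{Notation and the algebra of a minimal scheme}
The order $d\ge3$ is fixed, and all spaces are finite-dimensional over $\CC$.
We write $\sym$ for the projection onto symmetric tensors and use juxtaposition
for the symmetrized product. Once a basis of $\cU$ is chosen, a symmetric
tensor is a polynomial in the basis vectors. We call these vectors
\emph{variables}, and we call the dual functionals \emph{coordinates}.
Contraction with $\xi\in\cU^*$ in one mode is written $\xi\hook\tens T$. Thus
\begin{equation}\label{eq:contraction}
d\,\xi\hook(tx^{d-1})=\xi(t)\,x^{d-1}+(d-1)\,\xi(x)\,tx^{d-2}.
\end{equation}
For $\tens T\in\Sym^r(\cU)$, the space $\Ess(\tens T)\subseteq\cU$ is spanned
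by the contractions of $\tens T$ with $r-1$ functionals. It is the smallest
subspace $\set Y$ with $\tens T\in\Sym^r(\set Y)$, and its dimension is
$\dim(\cU^*\hook\tens T)$. The tensor is \emph{concise} if $\Ess(\tens T)=\cU$.
A form $Q\in\Sym^r(\cU^*)$ pairs with tensors by $\langle Q,x^r\rangle=Q(x)$,
so that $\langle Q,tx^{r-1}\rangle=\frac1r\,\mathrm dQ_x(t)$.

\begin{definition}[Base scheme and rigidity]\label{def:rigid}
The \emph{base scheme} $\Bs(\cK)\subseteq\PP(\cU)$ of a subspace
$\cK\subseteq\Sym^{d-1}(\cU)$ is defined by the forms of degree $d-1$ that
annihilate $\cK$. Its points are the $[x]$ with $x^{d-1}\in\cK$. We call $\cK$
\emph{rigid} if $\Bs(\cK)$ is finite and reduced. This means that all Zariski
tangent spaces vanish, that is,
\begin{equation}\label{eq:rigid}
x\ne0,\quad x^{d-1}\in\cK,\quad tx^{d-2}\in\cK
\quad\Longrightarrow\quad t\in\CC x .
\end{equation}
\end{definition}

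A finite scheme $\Gamma\subseteq\PP(\cU)$ is \emph{minimal} for
$\tens T\in\Sym^d(\cU)$ if it has length $\csk(\tens T)$ and the span of its
Veronese image contains $\tens T$. A subspace $\set N\subseteq\cU^*$ is
\emph{null} for $\tens T$ if $\xi\hook\xi'\hook\tens T=0$ for all
$\xi,\xi'\in\set N$.

\begin{lemma}[The algebra of a minimal scheme]\label{lem:algebra}
Let $\Gamma$ be minimal for $\tens T$, and let $R=\prod_pR_p$ be its coordinate
algebra, with local factors $(R_p,\mm_p)$. Let $\xi_0\in\cU^*$ vanish at no
point of $\Gamma$, and put $\bar\xi\eqdef\xi/\xi_0\in R$ for $\xi\in\cU^*$.
\begin{enumerate}
\item There is a functional $\ell$ on $R$ such that
\begin{equation}\label{eq:model}
\tens T(\xi_1,\ldots,\xi_d)=\ell(\bar\xi_1\cdots\bar\xi_d),
\end{equation}
and the pairing $(a,b)\mapsto\ell(ab)$ is nondegenerate. In particular
$\xi\hook\tens T$ depends only on $\bar\xi$, and $\dim\Ess(\tens T)\le\dim R$.
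\item Let $\set N$ be null for $\tens T$, with image $N\subseteq R$. Then
$N\subseteq N^\perp$, and $\bar\xi N\subseteq N^\perp$ for all $\xi\in\cU^*$.
Moreover,
\begin{equation}\label{eq:isotropy}
\csk(\tens T)=2\dim N+\dim(N^\perp/N),\qquad
\dim N\ge\dim(\set N\hook\tens T).
\end{equation}
\item Restricting $\ell$ to the factors $R_p$ gives $\tens T=\sum_p\tens T_p$.
Every union of components of $\Gamma$ is minimal for the corresponding partial
sum. If $\mm_p^2=0$, then $\dim R_p\le2$. If $\dim R_p=2$ and $p=[x]$, then
$\tens T_p=tx^{d-1}$ for some $t\in\cU$.
\end{enumerate}
\end{lemma}
\begin{proof}
Membership in the span means that $\tens T$ annihilates the kernel of
$\Sym^d(\cU^*)\to R$. This gives $\ell$. The radical of the pairing is an ideal
on which $\ell$ vanishes. If it were nonzero, it would define a shorter scheme
spanning $\tens T$. This proves (i).

For (ii), apply \eqref{eq:model} to two elements of $\set N$, one arbitrary
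functional $\xi$, and $d-3$ copies of $\xi_0$. This gives
$\bar\xi N\subseteq N^\perp$, and $\xi=\xi_0$ gives $N\subseteq N^\perp$. Both
parts of \eqref{eq:isotropy} now follow from (i).

In (iii), a shorter scheme for a partial sum, united with the other components,
would be a shorter scheme for $\tens T$. If $\mm_p^2=0$, then $\mm_p$ is an
isotropic hyperplane of the nondegenerate space $R_p$, so $\dim R_p\le2$.
Finally, if $R_p=\CC[\tau]/(\tau^2)$ and $\xi_0(x)=1$, then
$\bar\xi=\xi(x)+\tau\xi(t')$ in $R_p$ for some $t'\in\cU$. Hence $\tens T_p$ is
a combination of $x^d$ and $t'x^{d-1}$.
\end{proof}

\begin{remark}[Relation to vanishing Hessians]\label{rem:hessian}
The inequality $\csk(\tens T)\ge2\dim(\set N\hook\tens T)$ is a variant of the
saturation argument of Buczy\'nska and Buczy\'nski \cite{BB15}, which was
related to Hessians in \cite{HMV20,DG20}. It holds for $\crk$ as well. Indeed,
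a shortest subscheme of the Segre variety gives \eqref{eq:model} with a
separate map $\cU^*\to R$ in each mode, each having $1$ in its image, and the
images of $\set N$ under the first two maps are orthogonal. Thus the inequality
cannot separate the two ranks when applied to $\tens T$ itself. We shall apply
it to a residual.
\end{remark}

\subsection{The two local blocks}
The \emph{selector block} is a space $\cV_S$ with basis
$o,a_1,\ldots,a_d,b_1,\ldots,b_d$ and dual basis
$z,x_1,\ldots,x_d,y_1,\ldots,y_d$. Put
$\Lambda\eqdef\{\lambda\in\ZZ_{\ge0}^d:|\lambda|\le d-2\}$, where $|\lambda|$
is the sum of the entries, and set
\begin{equation}\label{eq:selector-data}
\begin{gathered}
w(\lambda,\mu)\eqdef o+\sum_l\lambda_la_l+\sum_l\mu_lb_l,\qquad
\cK_S\eqdef\Span\{w(\lambda,\mu)^{d-1}:\lambda,\mu\in\Lambda\},\\
u\eqdef\sum_la_l,\qquad v\eqdef\sum_lb_l,\qquad c\eqdef u+v,\qquad
\varphi\eqdef\sum_l(x_l-y_l).
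\end{gathered}
\end{equation}
We call $c$ the \emph{terminal} and $\varphi$ the \emph{selector}. They satisfy
$\varphi(c)=0$ and $\varphi(u)=d$. Let $\cK_S^+\eqdef\cK_S+\CC c^{d-1}$.

\begin{lemma}[The selector block]\label{lem:selector-block}
\leavevmode
\begin{enumerate}
\item The symmetric tensor $\tens F_S\eqdef u^d+d\,uv^{d-1}$ lies in
$u\otimes c^{d-1}+\cV_S\otimes\cK_S$.
\item If $t\in\cV_S$ and $tc^{d-1}\in\sym(\cV_S\otimes\cK_S)$, then
$\varphi(t)=0$.
\item We have $c^{d-1}\notin\cK_S$, and $\cK_S^+$ is rigid.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\beta\in\ZZ_{\ge0}^d$ put
\[
X_\beta\eqdef\prod_{l=1}^d\prod_{r=0}^{\beta_l-1}(x_l-rz),\qquad
Y_\beta\eqdef\prod_{l=1}^d\prod_{r=0}^{\beta_l-1}(y_l-rz).
\]
At $z=1$ and $x=\lambda\in\ZZ_{\ge0}^d$, the form $X_\beta$ is nonzero exactly
when $\beta\le\lambda$ entrywise. By triangularity, a polynomial of degree at
most $d-2$ on $\CC^d$ is determined by its values on $\Lambda$.

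(i) For $1\le i\le d-2$ we may therefore choose weights $\omega_i(\lambda)$
such that, whenever $|\beta|\le d-2$, the sum
$\sum_{\lambda\in\Lambda}\omega_i(\lambda)\lambda^\beta$ equals $1$ if
$|\beta|=i$ and $0$ otherwise. Pair the tensor
\[
\sum_{\lambda,\mu\in\Lambda}\omega_i(\lambda)\,\omega_{d-1-i}(\mu)\,
w(\lambda,\mu)^{d-1}\in\cK_S
\]
with a monomial $z^rx^\beta y^{\beta'}$ of degree $d-1$. If $\beta=0$ or
$\beta'=0$, the result is zero. Otherwise $|\beta|,|\beta'|\le d-2$, and the
result is $1$ if $(|\beta|,|\beta'|)=(i,d-1-i)$ and $0$ if not. The tensor thus
equals $\binom{d-1}{i}u^iv^{d-1-i}$. Hence $uv^{d-2}\in\cK_S$ and
$c^{d-1}\equiv u^{d-1}+v^{d-1}$ modulo $\cK_S$. It remains to note that
\[
\tens F_S=u\otimes(u^{d-1}+v^{d-1})+(d-1)\,v\otimes uv^{d-2}.
\]

(ii) Let $g\eqdef x_1\cdots x_d-y_1\cdots y_d$. Every element of $\Lambda$ has
at least two zero entries, so $\mathrm dg$ vanishes at every $w(\lambda,\mu)$.
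Thus $g$ annihilates $\sym(\cV_S\otimes\cK_S)$. On the other hand,
$\mathrm dg_c=\varphi$.

(iii) The forms $X_\beta,Y_\beta$ with $|\beta|=d-1$ vanish at every
$w(\lambda,\mu)$ and equal $1$ at $c$. Hence $c^{d-1}\notin\cK_S$, and
$\Bs(\cK_S^+)$ is contained in the scheme $\Sigma$ on which all these forms are
equal. It suffices to prove that $\Sigma$ is finite and reduced. Write
$\mathbf e_l$ for the unit vectors of $\ZZ^d$.

Consider a point of $\Sigma$ at which the common value is nonzero. For
$|\beta|=d-2$ we have $X_{\beta+\mathbf e_l}=X_\beta\,(x_l-\beta_lz)$, and
$X_\beta$ does not vanish at this point. Therefore the equations
$x_l-\beta_lz=x_{l'}-\beta_{l'}z$ hold locally on $\Sigma$. The choices
$\beta=(d-2)\mathbf e_l$ and $\beta=(d-2)\mathbf e_{l'}$ give $z=0$ and
$x_l=x_{l'}$. Likewise $y_l=y_{l'}$. On the resulting line, the equation
$x_1^{d-1}=y_1^{d-1}$ defines $d-1$ reduced points.

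Now suppose that the common value is zero. The forms with
$\beta=(d-1)\mathbf e_l$ show that $z\ne0$ and that, after scaling to $z=1$,
all $x_l$ and $y_l$ lie in $\{0,\ldots,d-2\}$. The other forms then force
$x,y\in\Lambda$. Choose $l\ne l'$ with $x_l=x_{l'}=0$. For
$\beta=\mathbf e_l+(d-2)\mathbf e_{l'}$, the differential of $X_\beta$ is zero
at this point. A tangent vector to $\Sigma$ in the chart $z=1$ is therefore
annihilated by the differentials of all the forms. For $\beta=(d-1)\mathbf e_l$
these differentials are nonzero multiples of $\mathrm dx_l$ and $\mathrm dy_l$,
so the tangent vector is zero.
\end{proof}

The \emph{link block} is $\cV_L\eqdef\CC^{d+1}$ with the $2^d$ vectors
$(1,\theta)$, where $\theta\in\{0,1\}^d$. Its terminals are $c'\eqdef(1,0)$ and
$c''\eqdef(1,\mathbf e_1)$. Let $\cK_L$ be spanned by the $(d-1)$th powers of
the other $2^d-2$ vectors, and let $\cK_L^+$ be spanned by all $2^d$ powers.

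\begin{lemma}[The link block]\label{lem:link}
The space $\cK_L^+$ is rigid, and
\[
\cK_L\cap\Span\{(c')^{d-1},(c'')^{d-1}\}=\CC\bigl((c')^{d-1}-(c'')^{d-1}\bigr).
\]
\end{lemma}
\begin{proof}
In coordinates $z,x_1,\ldots,x_d$, the quadrics $x_l(x_l-z)$ define the $2^d$
points as a reduced scheme, and so do their multiples of degree $d-1$. This
proves rigidity. Forms of degree $d-1$ restrict to exactly the multilinear
polynomials of degree at most $d-1$ on $\{0,1\}^d$. Hence, up to scaling, the
only relation among the powers is
$\sum_\theta(-1)^{|\theta|}(1,\theta)^{d-1}=0$.
\end{proof}

\subsection{The chain and its symmetric adjoin}
Fix
\begin{equation}\label{eq:constants}
\delta\eqdef4d+1,\qquad J\eqdef\lceil88\,\delta^{d+3}/\varepsilon\rceil .
\end{equation}
Take the direct sum of $J$ link blocks and $J$ selector blocks, and identify
terminals as follows. There are $J+1$ terminals $c_0,\ldots,c_J$. The $j$th
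link has terminals $c_{j-1}$ and $c_j$, and the $j$th selector block has
terminal $c_j$. Call the resulting space $\cV_0$.

In each block, complete the terminals to a rational basis. The added vectors
are the \emph{private variables} of the block. The terminals and the private
variables form a basis of $\cV_0$, and two distinct blocks share at most one
variable. For a block $B$, write $\cV_B,\cK_B,\cK_B^+$ for its three spaces,
and put
\[
\cK_0\eqdef\sum_B\cK_B,\qquad \cK_0^+\eqdef\sum_B\cK_B^+,\qquad
m\eqdef\dim\cK_0,\qquad h\eqdef\sum_{j=1}^Ju_j,
\]
where $u_j$ is the vector $u$ of the $j$th selector block. Among the powers
that span the spaces $\cK_B$, choose a basis $w_1^{d-1},\ldots,w_m^{d-1}$ of
$\cK_0$. With new variables $e_1,\ldots,e_m$ spanning a space $\cZ_0$, define
the symmetric adjoin
\begin{equation}\label{eq:T0}
\tens T_0\eqdef d\,hc_0^{d-1}+d\sum_{\nu=1}^me_\nu w_\nu^{d-1}
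\in\Sym^d(\cV_0\oplus\cZ_0).
\end{equation}

\begin{lemma}[Congruences along the chain]\label{lem:chain}
We have $\cK_0^+=\cK_0\oplus\CC c_0^{d-1}$. Moreover, the affine space
$h\otimes c_0^{d-1}+\cV_0\otimes\cK_0$ contains a symmetric tensor $\tens F_0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:link}, all the powers $c_j^{d-1}$ are congruent modulo
$\cK_0$. This gives $\cK_0^+=\cK_0+\CC c_0^{d-1}$. By
Lemma~\ref{lem:selector-block}(i), it also shows that the sum of the $J$ copies
of $\tens F_S$ can serve as $\tens F_0$.

Suppose that $c_0^{d-1}=\sum_Bq_B$ with $q_B\in\cK_B$. A monomial of $q_B$
other than a power of a terminal occurs in no other block and could not cancel.
Thus each $q_B$ is a combination of powers of terminals. It is zero for a
selector block, by Lemma~\ref{lem:selector-block}(iii), and its coefficients
sum to zero for a link. The coefficients of $\sum_Bq_B$ then sum to zero, a
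contradiction.
\end{proof}

\begin{remark}[Relation to earlier adjoins]\label{rem:lovitz}
For $d=3$, the selector block is a $4\times4$ version of the $3\times3$ grid in
\cite[Section~4]{Lov26}, and the two monomials of $g$ play the role of the
selector products in \cite{Lov26,Li26}. Lovitz attaches two grids to a single
vector. We spread many blocks along a chain, so that each variable meets only
boundedly many others, however large $J$ is.
\end{remark}

\section{Direct sums and local forms}\label{sec:sums}
\subsection{Block notation and the upper bounds}
Fix $k\ge1$. Let $\cV,\cZ,\cK,\cK^+$ be the direct sums of $k$ copies of
$\cV_0,\cZ_0,\cK_0,\cK_0^+$, and put $\cU\eqdef\cV\oplus\cZ$ and $M\eqdef mk$.
Write $c^{(i)},h^{(i)}$ for the vectors $c_0,h$ of the $i$th copy, and number
the vectors $e_\nu,w_\nu$ of all copies from $1$ to $M$. Then
$\tens V_k=\sym(\tens\Theta_k)$, where
\begin{equation}\label{eq:Theta}
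\tens\Theta_k\eqdef d\sum_{i=1}^kh^{(i)}\otimes(c^{(i)})^{d-1}
+d\sum_{\nu=1}^Me_\nu\otimes w_\nu^{d-1}\in\cU\otimes\cK^+ .
\end{equation}
We identify $\cU^*$ with $\cV^*\oplus\cZ^*$. By \eqref{eq:contraction}, for
every $\tens\Theta\in\cU\otimes\cK^+$ we have
\begin{equation}\label{eq:Z-contraction}
d\,\eta\hook\sym(\tens\Theta)=(\eta\otimes\id)\tens\Theta\in\cK^+
\qquad(\eta\in\cZ^*).
\end{equation}
Hence $\cZ^*$ is null for $\sym(\tens\Theta)$. Also,
$\eta\mapsto\eta\hook\tens V_k$ is an isomorphism from $\cZ^*$ onto $\cK$.

\begin{proposition}[Upper bounds and concision]\label{prop:upper}
The tensor $\tens V_k$ is concise, and
\[
2M\le\crk(\tens V_k)\le2M+k,\qquad 2M\le\csk(\tens V_k)\le2M+2k .
\]
Both upper bounds are given by schemes whose components have length at most
two.
\end{proposition}
\begin{proof}
The lower bounds follow from \eqref{eq:isotropy} and Remark~\ref{rem:hessian},
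with $\set N=\cZ^*$. For the remaining assertions it is enough to treat
$\tens T_0$. Formula \eqref{eq:T0} is a sum of $m+1$ tangent vectors to the
Veronese variety at distinct points, so $\csk(\tens T_0)\le2m+2$.

Let $\iota_l(t,x)$ be the product tensor with $t$ in mode $l$ and $x$ in all
other modes. Then $d\,tx^{d-1}=\sum_l\iota_l(t,x)$. By Lemma~\ref{lem:chain}
and the symmetry of $\tens F_0$, there are $f_\nu\in\cV_0$ with
\[
\tens F_0=\iota_l(h,c_0)+\sum_{\nu=1}^m\iota_l(f_\nu,w_\nu)
\qquad(1\le l\le d).
\]
Use these identities to eliminate $\iota_l(h,c_0)$ for $l\ge2$. The result is
\begin{equation}\label{eq:segre}
\tens T_0=d\,\iota_1(h,c_0)+\sum_{\nu=1}^m
\Bigl(\iota_1\bigl(e_\nu+(d-1)f_\nu,w_\nu\bigr)
+\sum_{l=2}^d\iota_l(e_\nu-f_\nu,w_\nu)\Bigr).
\end{equation}
The first term has rank one. The $\nu$th bracket is tangent to the Segre
variety at $w_\nu^{\otimes d}$, so it lies in the span of a scheme of length
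two. Hence $\crk(\tens T_0)\le2m+1$.

Finally, let $(\xi+\eta)\hook\tens T_0=0$ with $\xi\in\cV_0^*$ and
$\eta\in\cZ_0^*$. The terms containing $e_\nu$ give $\xi(w_\nu)=0$, and so
$\xi\hook\cK_0=0$. The vectors whose powers define $\cK_B$ span $\cV_B$.
Therefore $\xi=0$, and then $\eta=0$.
\end{proof}

\subsection{Adjacency and the base scheme}
Two variables of $\cV$ are \emph{adjacent} if they lie in a common block. In
particular, each is adjacent to itself. The variables of $\cZ$ are adjacent to
nothing. A variable lies in at most one selector block and two links, so it is
adjacent to at most $\delta=4d+1$ variables.

Any set of pairwise adjacent variables lies in one block. Indeed, either it
contains a private variable, or it consists of one terminal or two consecutive
terminals. A monomial is \emph{local} if its variables lie in one block, and a
symmetric tensor is local if all its monomials are. Every element of $\cK^+$ is
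local.

\begin{lemma}[Global rigidity and short equations]\label{lem:global}
The space $\cK^+\subseteq\Sym^{d-1}(\cU)$ is rigid. Its annihilator
$\set I\subseteq\Sym^{d-1}(\cU^*)$ is spanned by forms that each involve at
most $2d+1$ coordinates.
\end{lemma}
\begin{proof}
Let $x\ne0$ and $x^{d-1},tx^{d-2}\in\cK^+$. Fix a variable occurring in $x$.
After subtracting a multiple of $x$ from $t$, we may assume that it does not
occur in $t$. Suppose that some variable $p$ occurs in $t$.

The variables of $x$ are pairwise adjacent, since $x^{d-1}$ is local. If $p$ is
not one of them, then $p\,(p')^{d-2}$ occurs in $tx^{d-2}$ for every variable
$p'$ of $x$, so $p$ is adjacent to all of them. In either case some block $B$
contains $p$ and $x$. The coordinate projection $\pi$ onto $\cV_B$ maps $\cK^+$
into $\cK_B^+$, because another block contributes only a power of a terminal of
$B$. By Lemmas~\ref{lem:selector-block}(iii) and~\ref{lem:link}, we get
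$\pi(t)\in\CC x$. Our normalization then gives $\pi(t)=0$, although $p$ occurs
in $\pi(t)$. Hence $t=0$, which proves \eqref{eq:rigid}.

Every monomial in the coordinates that is dual to a nonlocal monomial belongs
to $\set I$ and involves at most $d-1$ coordinates. Let $Q\in\set I$ contain no
such monomial. It contains no pure power of a terminal coordinate either, since
the powers of terminals lie in $\cK^+$. Each of its monomials therefore belongs
to exactly one block, and we may write $Q=\sum_BQ_B$ accordingly. The form
$Q_B$ vanishes on every block other than $B$ and agrees with $Q$ on $\cV_B$.
Thus $Q_B\in\set I$, and it involves at most $2d+1$ coordinates.
\end{proof}

\subsection{Tensors with few essential variables}

\begin{lemma}[Small spaces of local tensors]\label{lem:sparse}
\leavevmode
\begin{enumerate}
\item There are $\zeta_1,\ldots,\zeta_\delta\in\cV^*$ such that a local
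$q\in\Sym^{d-1}(\cV)$ with $\zeta_l\hook q=0$ for all $l$ is zero.
\item Let $\set Q\subseteq\Sym^{d-1}(\cV)$ be a subspace of local tensors with
$\dim\Ess(q)\le r$ for all $q\in\set Q$. Then at most $\delta r$ variables occur
in elements of $\set Q$, and $\dim\set Q\le\delta^{d-1}r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Contract a local $q$ with $d-2\ge1$ coordinates. The resulting vector involves
only variables adjacent to the first contracted variable. Hence $\Ess(q)$ is
spanned by vectors with at most $\delta$ nonzero entries.

For (i), take the rows of a Vandermonde matrix with distinct nodes, $\delta$
rows, and $\dim\cV$ columns. Their common kernel contains $\Ess(q)$ but no
nonzero vector with at most $\delta$ nonzero entries.

For (ii), a general $q\in\set Q$ contains every monomial that occurs in
$\set Q$. By the first paragraph it involves at most $\delta r$ variables. Each
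variable divides at most $\delta^{d-2}$ local monomials of degree $d-1$, which
gives the bound on $\dim\set Q$.
\end{proof}

\begin{lemma}[A large null space]\label{lem:null}
Let $\tens P\in\sym(\cU\otimes\cK^+)$ and $\dim\Ess(\tens P)\le r$. There is a
set $\set S$ of at most $2\delta^2r$ variables of $\cV$ such that every
monomial of $\tens P$ has degree at most one in the variables outside $\set S$.
\end{lemma}
\begin{proof}
Every monomial of $\tens P$ has the form $p\mu$, where $p$ is a variable and
$\mu$ is a local monomial of degree $d-1$. The space
$\set E\eqdef\cU^*\hook\tens P$ is spanned by the derivatives of $\tens P$ with
respect to at most $r$ variables. Let $\set S_1$ consist of the variables
adjacent to these, so that $|\set S_1|\le\delta r$.

A nonzero derivative of $p\mu$ with respect to a variable $p'$ is a multiple of
$\mu$, or else $p'$ divides $\mu$ and it is a multiple of $p\mu/p'$. In the
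second case it contains a variable adjacent to $p'$, since $\deg\mu\ge2$. Thus
every monomial occurring in $\set E$ is local or contains a variable of
$\set S_1$. Setting the variables of $\set S_1$ to zero maps $\set E$ onto a
space satisfying the hypothesis of Lemma~\ref{lem:sparse}(ii). Let $\set S_2$
be the set of at most $\delta r$ variables that occur in that space.

Every monomial occurring in $\set E$ now contains a variable of
$\set S_1\cup\set S_2$. If $p\mu$ occurs in $\tens P$, then $\mu$ occurs in
$\set E$. As $\mu$ is local, each of its variables is adjacent to a variable of
$\set S_1\cup\set S_2$. Let $\set S$ be the set of all variables with this
property.
\end{proof}

\section{The residual of a fixed minimal scheme}\label{sec:residual}
Fix a minimal scheme $\Gamma$ for $\tens V_k$, with $R$, $\ell$, and $\xi_0$ as
in Lemma~\ref{lem:algebra}. Let $N\subseteq R$ be the image of $\cZ^*$. By
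\eqref{eq:isotropy} and Proposition~\ref{prop:upper},
\begin{equation}\label{eq:excess}
\dim N=M,\qquad \csk(\tens V_k)=2M+\sigma,\qquad
\sigma\eqdef\dim(N^\perp/N)\le2k .
\end{equation}
Our goal is the inequality $\sigma\ge(2-\varepsilon)k$. It is essential that
the constants in this section do not depend on $J$ or $k$.

\begin{definition}[Regular and exceptional components]
A component of $\Gamma$ is \emph{regular} if it has length two and is supported
at a point of $\Bs(\cK^+)$. All other components are \emph{exceptional}.
\end{definition}

\subsection{Squares in the isotropic subspace}

\begin{lemma}[Squares have small rank]\label{lem:squares}
For every $a\in N$ we have $\dim(a^2R)\le(2\delta+3)\sigma$. Consequently, at
most $(2\delta+3)\sigma$ components satisfy $N^2R_p\ne0$.
\end{lemma}
\begin{proof}
Take $\zeta_1,\ldots,\zeta_\delta$ from Lemma~\ref{lem:sparse}(i). By
Lemma~\ref{lem:algebra}(ii), multiplication by $a$ or by $\bar\zeta_l$ maps $N$
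into $N^\perp$. Hence
\[
N_0\eqdef\{b\in N:ab\in N\text{ and }\bar\zeta_lb\in N\text{ for all }l\}
\]
has codimension at most $(\delta+1)\sigma$ in $N$. Let $b\in N_0$, and write
$ab=\bar\eta$ with $\eta\in\cZ^*$. For all $\xi_3,\ldots,\xi_d\in\cU^*$,
\[
\tens V_k(\eta,\zeta_l,\xi_3,\ldots,\xi_d)
=\ell\bigl(a\cdot\bar\zeta_lb\cdot\bar\xi_3\cdots\bar\xi_d\bigr)=0,
\]
because $a$ and $\bar\zeta_lb$ both come from the null space $\cZ^*$.
Lemma~\ref{lem:sparse}(i) gives $\eta\hook\tens V_k=0$, and so $\eta=0$. We have
shown that $aN_0=0$. It follows that $aR\subseteq N_0^\perp$, and therefore
\[
\dim(a^2R)\le\dim(aN_0^\perp)\le\dim(N_0^\perp/N_0)
\le\sigma+2(\delta+1)\sigma .
\]
By polarization, a general $a\in N$ has nonzero square in every factor $R_p$
with $N^2R_p\ne0$. This gives the second assertion.
\end{proof}

\subsection{The support of the exceptional components}

\begin{lemma}[A sparse nonvanishing functional]\label{lem:unit}
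There is a linear combination $\xi_1$ of at most $4\delta\sigma$ coordinates
that is nonzero at the support of every exceptional component.
\end{lemma}
\begin{proof}
It suffices to find at most $4\delta\sigma$ coordinates with no common zero
among these points, and then to take a general combination. We distinguish
three kinds of exceptional components.

\emph{Components with $N^2R_p\ne0$.} Choose one coordinate for each. By
Lemma~\ref{lem:squares}, this uses at most $(2\delta+3)\sigma$ coordinates. On
all remaining components we have $NR_p\subseteq\mm_p$.

\emph{Remaining components of length one.} Their idempotents lie in $N^\perp$
and span a subspace on which the pairing is nondegenerate. This subspace meets
$N$ trivially, because $N$ is orthogonal to $N^\perp$. There are thus at most
$\sigma$ such components, and we again choose one coordinate for each.

\emph{Remaining components of length at least two.} Let $\bar{\set I}$ be the
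image of $\set I$ under $Q\mapsto\bar Q\eqdef Q/\xi_0^{d-1}$. For
$\eta\in\cZ^*$ and $Q\in\set I$ we have
$\ell(\bar\eta\bar Q)=\langle Q,\eta\hook\tens V_k\rangle=0$. Hence
$\bar{\set I}\subseteq N^\perp$. By Lemma~\ref{lem:global}, there are
$Q_1,\ldots,Q_\sigma\in\set I$, each involving at most $2d+1$ coordinates, with
\[
\bar{\set I}\subseteq N+\Span\{\bar Q_1,\ldots,\bar Q_\sigma\}.
\]
Choose all the coordinates that occur in these forms.

Suppose that they all vanish at the support $p$ of a component of this third
kind. Since $d-1\ge2$, each $\bar Q_j$ then maps into $\mm_p^2$, and so
\[
\bar{\set I}R_p\subseteq NR_p+\mm_p^2\subseteq\mm_p .
\]
Thus $p\in\Bs(\cK^+)$. This scheme is finite and reduced by
Lemma~\ref{lem:global}, which forces $\bar{\set I}R_p=\mm_p$. Nakayama's lemma
now gives $\mm_p=NR_p$, whence $\mm_p^2=0$. By Lemma~\ref{lem:algebra}(iii) the
component has length two. It is therefore regular, a contradiction.

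In total we have chosen at most $(2\delta+2d+5)\sigma\le4\delta\sigma$
coordinates.
\end{proof}

\subsection{The length of the residual}
Let $[p_1],\ldots,[p_\rho]$ be the supports of the regular components, and put
\[
\set G\eqdef\Span\{p_1^{d-1},\ldots,p_\rho^{d-1}\}\subseteq\cK^+ .
\]
Let $\Gamma'$ be the union of the exceptional components. We call the
corresponding partial sum $\tens P$ the \emph{residual}. By
Lemma~\ref{lem:algebra}(iii), the scheme $\Gamma'$ is minimal for $\tens P$,
and
\begin{equation}\label{eq:residual}
\tens P=\sym(\tens\Theta)\ \text{ for some }\
\tens\Theta\in\tens\Theta_k+\cU\otimes\set G,\qquad
\csk(\tens P)=2(M-\rho)+\sigma .
\end{equation}
From \eqref{eq:Z-contraction} we obtain
\begin{equation}\label{eq:K-covered}
\cK\subseteq(\cZ^*\hook\tens P)+\set G,\qquad
\dim(\cZ^*\hook\tens P)\ge M-\rho .
\end{equation}

\begin{proposition}[The residual is short]\label{prop:short}
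We have $\csk(\tens P)\le11\,\delta^{d+1}\sigma$.
\end{proposition}
\begin{proof}
We may assume that $\Gamma'$ is nonempty. Apply Lemma~\ref{lem:algebra} to
$\tens P$ and $\Gamma'$, dividing now by the functional $\xi_1$ of
Lemma~\ref{lem:unit}. Let $N_1$ be the image of $\cZ^*$ in the algebra of
$\Gamma'$. By \eqref{eq:isotropy}, \eqref{eq:residual}, and
\eqref{eq:K-covered}, we have $\dim(N_1^\perp/N_1)\le\sigma$.

Let $\xi$ be the coordinate of a variable of $\cV$ that is adjacent to none of
the variables on which $\xi_1$ is nonzero. This excludes at most
$4\delta^2\sigma$ variables. For $\eta\in\cZ^*$ the tensor $\eta\hook\tens P$
is local, so
\[
\tens P(\eta,\xi,\xi_1,\ldots,\xi_1)=0 .
\]
In other words, $\xi/\xi_1\in N_1^\perp$. Consequently there is a subspace
$\set D\subseteq\cV^*$ of codimension at most
$4\delta^2\sigma+\sigma\le5\delta^2\sigma$ whose image lies in $N_1$.

For each $\xi\in\set D$ there is then an $\eta'\in\cZ^*$ with
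$\xi\hook\tens P=\eta'\hook\tens P$. Since $\cZ^*$ is null, we get
$\xi\hook\eta\hook\tens P=0$ for all $\eta\in\cZ^*$. Thus every
$q\in\cZ^*\hook\tens P$ is local and has $\dim\Ess(q)\le5\delta^2\sigma$.
Lemma~\ref{lem:sparse}(ii) and \eqref{eq:K-covered} give
$M-\rho\le5\delta^{d+1}\sigma$. Substituting this into \eqref{eq:residual}
completes the proof.
\end{proof}

\begin{remark}[Relation to the fixed-source principle]\label{rem:fixed-source}
In \cite[Section~3]{Li26}, substitution removes exactly the terms that pay for
the adjoined slices, and leaves a residual that need not be symmetric. The
residual \eqref{eq:residual} is symmetric, but some adjoined slices may survive
in it. Proposition~\ref{prop:short} bounds their number by a constant multiple
of $\sigma$. By the choice of $J$, they can affect only a small fraction of the
selector blocks.
\end{remark}

\section{Selectors and completion of the argument}\label{sec:completion}
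\subsection{Contraction with a selector}
For a selector block $B$, extend its selector to $\varphi_B\in\cU^*$ by zero on
all variables outside $B$. It vanishes on the terminal, so it is a combination
of the private coordinates of $B$. In particular it vanishes on every other
block. If $B$ belongs to the $i$th copy, then \eqref{eq:Theta} gives
\begin{equation}\label{eq:selector-value}
(\varphi_B\otimes\id)\tens\Theta_k=d^2\,(c^{(i)})^{d-1}.
\end{equation}
The next lemma gives a condition under which $\varphi_B$ satisfies
\eqref{eq:Z-contraction} modulo $\cK$, as if it were one more adjoined
coordinate.

\begin{lemma}[Selector contraction]\label{lem:contraction}
Let $\tens\Theta\in\cU\otimes\cK^+$, and let $B$ be a selector block. Suppose
that every monomial of $\sym(\tens\Theta)$ has degree at most one in the
private variables of $B$. Then
\[
d\,\varphi_B\hook\sym(\tens\Theta)\equiv(\varphi_B\otimes\id)\tens\Theta
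\pmod{\cK}.
\]
\end{lemma}
\begin{proof}
Let $c$ be the terminal of $B$. By \emph{private degree} we mean degree in the
private variables of $B$. The space $\cK'\eqdef\sum_{B'\ne B}\cK_{B'}^+$
contains $c^{d-1}$, since $c$ lies in a link. Hence
$\tens\Theta=\tens\Theta_B+\tens\Theta'$ with $\tens\Theta_B\in\cU\otimes\cK_B$
and $\tens\Theta'\in\cU\otimes\cK'$. No private variable of $B$ occurs in
$\cK'$. Therefore
\begin{equation}\label{eq:outside}
d\,\varphi_B\hook\sym(\tens\Theta')=(\varphi_B\otimes\id)\tens\Theta',
\end{equation}
and $\sym(\tens\Theta')$ has private degree at most one. By hypothesis, so does
$\sym(\tens\Theta_B)$.

Write $\tens\Theta_B=\sum_pp\otimes q_p$, where $p$ runs over the variables and
$q_p\in\cK_B$. If $p$ lies outside $B$, then $pq_p$ is the part of
$\sym(\tens\Theta_B)$ that contains $p$. Thus $q_p$ has private degree at most
one, which means that $q_p=tc^{d-2}$ for some $t\in\cV_B$. By
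Lemma~\ref{lem:selector-block}(iii) and \eqref{eq:rigid}, we obtain first
$t\in\CC c$ and then $q_p=0$.

It follows that $\tens\Theta_B\in\cV_B\otimes\cK_B$. The bound on the private
degree now gives $\sym(\tens\Theta_B)=t'c^{d-1}$ for some $t'\in\cV_B$.
Lemma~\ref{lem:selector-block}(ii) shows that $\varphi_B(t')=0$. As
$\varphi_B(c)=0$ too, we have $\varphi_B\hook\sym(\tens\Theta_B)=0$. Since
$(\varphi_B\otimes\id)\tens\Theta_B\in\cK$, the assertion follows from
\eqref{eq:outside}.
\end{proof}

\subsection{The symmetric lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the notation of Section~\ref{sec:residual}. By
Proposition~\ref{prop:short} and Lemma~\ref{lem:algebra}(i), we have
$\dim\Ess(\tens P)\le11\delta^{d+1}\sigma$. Since $\sigma\le2k$, the set
$\set S$ supplied by Lemma~\ref{lem:null} satisfies
\[
|\set S|\le22\,\delta^{d+3}\sigma\le44\,\delta^{d+3}k
\le\tfrac12\varepsilon kJ .
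\]
Let $\set N$ be spanned by the coordinates of the variables outside $\set S$.
It is null for $\tens P$ and contains $\cZ^*$.

Call a copy \emph{detected} if one of its selector blocks has no private
variable in $\set S$. Any other copy contains at least $J$ variables of
$\set S$. Hence at least $(1-\varepsilon/2)k$ copies are detected.

Put $\set H\eqdef(\set N\hook\tens P)+\set G$. By \eqref{eq:K-covered}, this
space contains $\cK$. Suppose that the $i$th copy is detected by the block $B$.
Then $\varphi_B\in\set N$, and Lemma~\ref{lem:contraction} applies to the
tensor $\tens\Theta$ of \eqref{eq:residual}. Together with
\eqref{eq:selector-value}, it gives
\[
\varphi_B\hook\tens P\equiv d\,(c^{(i)})^{d-1}\pmod{\cK+\set G}.
\]
Thus $(c^{(i)})^{d-1}\in\set H$. These powers are independent modulo $\cK$ by
Lemma~\ref{lem:chain}, and so $\dim\set H\ge M+(1-\varepsilon/2)k$. Applying
\eqref{eq:isotropy} to the residual, we conclude that
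\[
\csk(\tens V_k)=2\rho+\csk(\tens P)
\ge2\dim\set G+2\dim(\set N\hook\tens P)
\ge2\dim\set H\ge2M+(2-\varepsilon)k .
\]
Proposition~\ref{prop:upper} supplies concision and the other three
inequalities in \eqref{eq:main}. All the data in \eqref{eq:T0} are rational.

Each smoothable rank is at least the corresponding cactus rank, and the schemes
of Proposition~\ref{prop:upper} are smoothable. Hence \eqref{eq:main} also
holds for the smoothable ranks.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
Bernardi and Ranestad proved that every cubic form in $n$ variables has
symmetric cactus rank at most $2n$ \cite{BR13}. This gives the upper bound.

For the lower bound, take $d=3$ and $\varepsilon=1/2$. Let $n_0$ be the
dimension of the space of $\tens T_0$, and put $k\eqdef\lfloor n/n_0\rfloor$.
Regard $\tens V_k$ as an element of $\Sym^3(\CC^n)$. Enlarging the space cannot
increase $\crk$, and it leaves $\csk$ unchanged \cite[Section~3.1]{BB15}. The
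gap is therefore at least $\lfloor n/n_0\rfloor/2$.
\end{proof}

\begin{remark}[Other fields and partial symmetry]\label{rem:variants}
The schemes in Proposition~\ref{prop:upper} are defined over $\QQ$, while the
lower bounds hold over $\CC$. Thus \eqref{eq:main} remains true if the schemes
are required to be defined over $\RR$ or over $\QQ$. Moreover, every term of
\eqref{eq:segre} is symmetric in the last $d-1$ modes. The bound $(2m+1)k$
therefore holds already for the Segre--Veronese variety in
$\PP(\cU\otimes\Sym^{d-1}\cU)$, one of the partially symmetric settings of
\cite{GOV19}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
Symmetric adjoins and selectors, combined with a structure result for minimal
schemes, show that Comon's conjecture fails for cactus rank and for smoothable
rank in every order $d\ge3$. The gap can be proportional to the dimension. We
have not optimized the constant $J$, and the examples are very large. Their
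cactus ranks are linear in the dimension, whereas general forms of degree
$d\ge4$ have much larger cactus rank. This leaves the following question.

\begin{problem}
For fixed $d\ge4$, does the largest cactus Comon gap on $\Sym^d(\CC^n)$ grow
faster than linearly in $n$?
\end{problem}

\end{document}
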